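\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\KK{{\mathbb K}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fu{{\mathfrak u}}
\newcommand\CA{{\mathcal A}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CH{{\mathcal H}}
\newcommand\CL{{\mathcal L}}
\newcommand\CO{{\mathcal O}}
\newcommand\CV{{\mathcal V}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
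\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{strategy}[equation]{Strategy}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Components of commuting varieties of nilradicals]
{On the irreducible components of commuting varieties of nilradicals of Borel subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fu$ be the nilradical of a Borel subalgebra of the Lie algebra of a split reductive group $G$, and let $\CC(\fu)$ be its commuting variety, regarded as a scheme over $\Z$. We prove that any prescribed finitely generated field is contained in the function field of an irreducible component of $\CC(\fu)$, as soon as $G$ has a simple factor of sufficiently large rank. It follows that every variety over $\Qbar$ is dominated by a component, that the absolute Galois group of $\Q$ permutes the components faithfully, and that for each prime $p$ there are components existing only in characteristic $p$. We obtain the same results for the punctual flag Hilbert schemes of the plane.
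\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a split reductive group with Lie algebra $\fg$. Over an algebraically closed field of characteristic zero, the commuting pairs in $\fg$ form an irreducible variety by a theorem of Richardson, see \cite{Ri}; Levy \cite{Le} carried this over to positive characteristic under standard hypotheses on $G$. For commuting pairs of nilpotent elements, Premet \cite{Pr} found one irreducible component for each distinguished nilpotent orbit, in characteristic zero and in good characteristic alike. In both situations the components are unirational, and their labels can be read off from the root system.

This paper concerns the corresponding problem for a Borel subgroup $B$ of $G$. Write $\fu$ for the Lie algebra of the unipotent radical of $B$, and put
$$
\CC(\fu)=\{(x,y)\in\fu\times\fu \mid [x,y]=0\}.
$$
Goodwin and R\"ohrle \cite{GR} proved an analogue of Premet's theorem when $B$ has finitely many orbits on $\fu$, and they listed the components in types $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$. They also looked for a parametrization of the components beyond the finite case, and reported that the natural candidates fail. Farnsteiner \cite{Fa} extended work from \cite{GR} to good characteristic. Related varieties are studied in \cite{Ba}, \cite{BE} and \cite{GG}.

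Our main theorem shows that no description like Premet's can hold in large rank. To state it, we use a Chevalley basis to regard $\CC(\fu)$ as a scheme over $\Z$. Irreducible components carry the reduced structure.

\begin{thm}
\label{T:main}
Let $\KK$ be a finitely generated field, of any characteristic. There is an integer $l$ such that, whenever $G$ has a simple factor of rank at least $l$, the scheme $\CC(\fu)$ has an irreducible component whose function field contains a copy of $\KK$.
\end{thm}

This has the following geometric and arithmetic consequences.

\begin{cor}
\label{C:main}
Let $G$ run through the groups of any one of the four classical series.
\begin{itemize}
\item[(i)] Let $X$ be an irreducible variety over $\Qbar$ or $\overline{\F}_p$. In all sufficiently large ranks, some irreducible component of $\CC(\fu)$ over that field admits a dominant rational map to $X$. In particular, there are components that are not unirational.
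\item[(ii)] The group $\Gal(\Qbar/\Q)$ acts faithfully on the set of all irreducible components of the varieties $\CC(\fu)$ over $\Qbar$.
\item[(iii)] Let $p$ be a prime. In all sufficiently large ranks, $\CC(\fu)$ has an irreducible component lying entirely in characteristic $p$. In particular, some commuting pairs in $\fu$ over $\overline{\F}_p$ do not lift to commuting pairs in $\fu$ over any local domain of characteristic zero.
\end{itemize}
\end{cor}

Commuting varieties of type $A$ are closely tied to nested Hilbert schemes, see \cite{BE}. Let $\CH_n$ be the \emph{punctual flag Hilbert scheme} of the plane over $\Z$. It parametrizes chains of ideals $I_0\supset I_1\supset\dots\supset I_n$ in the polynomial ring in $x$ and $y$, where $I_i$ has colength $i$ and $(x,y)I_{i-1}\subseteq I_i$.

\begin{thm}
\label{T:hilb}
For each finitely generated field $\KK$ and all sufficiently large $n$, the scheme $\CH_n$ has an irreducible component whose function field contains a copy of $\KK$. Consequently, the analogue of Corollary \ref{C:main} holds for the schemes $\CH_n$.
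\end{thm}

These are statements in the spirit of Mn\"ev's universality theorem \cite{Mn} and of Murphy's law in the sense of Vakil \cite{Va}. The closest earlier results concern Hilbert schemes of points in high dimension. Jelisiejew \cite{Je} found components in characteristic $p$ for $\mathbb A^{16}$, and Farkas, Pandharipande and Sammartano \cite{FPS} found irrational components for $\mathbb A^{12}$. Those constructions use many commuting operators, whereas we have only two. Nested Hilbert schemes of surfaces are known to be reducible in general, see \cite{GL} and the references there, but we know of no earlier example of an irrational or non-liftable component of $\CC(\fu)$ or $\CH_n$. Pak and Soffer \cite{PS} showed that arbitrary pattern groups enter into the count of conjugacy classes of unitriangular groups. That concerns strata; to obtain a component, one has to control every deformation of a given pair.

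We use several ideas from elsewhere. Lemma \ref{L:linear} is a vanishing statement for negative tangents, of the kind exploited in \cite{Je}. In Section \ref{s:large} we pass between modules and sheaves on blow-ups, as in the theory of complete ideals of Zariski and Lipman \cite{Li}. There we record a configuration of points in a vector bundle, as Payne \cite{Pa} does on toric varieties, and we finish with von Staudt's construction.

\section{Generalities about flagged modules}
\label{s:general}

We fix an infinite field $k$, and put $R=k[x,y]$ and $\fm=(x,y)$. By a \emph{module} we mean a finite-dimensional $R$-module on which $x$ and $y$ are nilpotent. A \emph{flagged module} is a module $M$ with a chain of submodules
$$
M=M_0\supseteq M_1\supseteq\dots\supseteq M_m=0 .
$$
The $M_t$ are its \emph{members} and the quotients $M_{t-1}/M_t$ are its \emph{layers}; zero layers are ignored. The flag is \emph{complete} if all layers have dimension one. Let $\fu_n$ denote the strictly upper triangular $n\times n$ matrices. A $k$-point of $\CC(\fu_n)$ is then a completely flagged module of dimension $n$ together with an adapted basis.

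Throughout, $A$ is a discrete valuation ring or a field, equipped with a homomorphism to an extension field of $k$ whose kernel is the maximal ideal. Nothing below is affected by extending $k$, so we denote this extension by $k$ again, and we call $X\otimes_Ak$ the \emph{special fibre} of $X$. A \emph{deformation} of a flagged module $M$ is an $A[x,y]$-module $\hat M$ on which $x$ and $y$ are nilpotent, with a flag whose layers are free of finite rank over $A$, together with an isomorphism of flagged modules $\hat M\otimes_Ak\cong M$. A hat on a member of $M$ denotes the corresponding member of $\hat M$.

It is essential that $A\to k$ need not be surjective. Everything that we construct from a deformation is defined over $A$. When checking properties of these constructions, we may replace $A$ by a faithfully flat extension of the same kind with residue field $k$, see \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.

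We often use the following facts about a map of finite free $A$-modules. Its rank is at least its rank on the special fibre. If equality holds, we say that the map has \emph{constant rank}; then its kernel, image and cokernel are free and commute with passage to the special fibre. This applies in particular if the map is injective or surjective on the special fibre.

We say that a property of deformations of $M$ \emph{can be enforced} if there is a completely flagged module $M^\sharp$ such that each deformation of $M^\sharp$ gives rise to a deformation of $M$, over the same $A$, with that property. To prove this, it suffices to derive the property from an enforceable property of deformations of some other flagged module.

Write $\soc^j$ for the submodule annihilated by $(x,y)^j$. We always have $\rk\soc^j\hat M\le\dim\soc^jM$, and we call $\hat M$ \emph{steady} if equality holds for all $j$. A \emph{line of length $L$} is a module $R/(y-p(x),x^L)$ with $p\in xk[x]$. Given an integer $n$ and an $A[x,y]$-module $X$, we put
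$$
\core X=\ker x^n/(\ker x^n\cap x^nX).
$$
The following lemma allows us to add long lines to the layers of a module and to remove them again after deforming.

\begin{lem}
\label{L:core}
Let $M$ be a flagged module with layers $K_1,\dots,K_m$, let $n\ge\dim M$, and let $T_1,\dots,T_m$ be direct sums, possibly empty, of lines of length at least $2n$. Give $M^+=M\oplus\bigoplus_tT_t$ the flag with members $M_t^+=M_t\oplus\bigoplus_{s>t}T_s$. Let $\hat M^+$ be a steady deformation of $M^+$, with layers $X_1,\dots,X_m$.
\begin{itemize}
\item[(i)] For $j\ge n$, the operator $x^j$ has constant rank on each $X_t$.
\item[(ii)] The module $\core\hat M^+$ is a steady deformation of $M$ with layers $\core X_t$. If $T_t=0$, then $\core X_t=X_t$.
\item[(iii)] If all lines in $T_t$ have the same length $L$, then in $X_t$ we have
$$
\ker x^n+x^nX_t=\ker x^{L-n}\quad\text{and}\quad\ker x^n\cap x^nX_t=x^{L-n}X_t .
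$$
\end{itemize}
\end{lem}

\begin{proof}
For $j\ge n$ we have $\soc^jM^+=\ker(x^j|M^+)$. Steadiness gives the first inequality in
$$
\dim\ker(x^j|M^+)\le\rk\ker(x^j|\hat M^+)\le\sum_t\rk\ker(x^j|X_t)\le\sum_t\dim\ker(x^j|K_t\oplus T_t).
$$
The two ends agree because $x^jM=0$. This proves (i), and in the same way $x^j$ has constant rank on each member of $\hat M^+$.

Let $X$ be a member or a layer of $\hat M^+$. Then $\core X$ is the cokernel of $x^n\colon\ker x^{2n}\to\ker x^n$. This map has kernel $\ker x^n$, so it has constant rank. Thus $\core X$ is free and commutes with passage to the special fibre. A line of length at least $2n$ has zero core. Hence the complex
$$
0\to\core\hat M_t^+\to\core\hat M_{t-1}^+\to\core X_t\to0
$$
has special fibre $0\to M_t\to M_{t-1}\to K_t\to0$, and so is exact. For $j\le n$, the module $\soc^j\hat M^+$ maps into $\soc^j\core\hat M^+$, and on special fibres its image is $\soc^jM$. So $\core\hat M^+$ is steady. If $T_t=0$, then $x^nX_t=0$. This proves (ii).

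In the situation of (iii) we have $x^LX_t=0$, by (i). For $0\le i\le L-n$, the inclusion $\ker x^n+x^iX_t\subseteq\ker x^{L-i}$ is surjective on special fibres, so it is an equality. Taking $i=n$ gives the first formula. Taking $i=L-2n$ and applying $x^n$ gives the second.
\end{proof}

We can now describe the plan of the proof of Theorem \ref{T:main}.

\begin{strategy}
$ $
\begin{enumerate}
\item Enforce that layers annihilated by $\fm$ remain so, and deduce that steadiness can be enforced.
\item Using Lemma \ref{L:core}, enforce that layers annihilated by an ideal $(y-p(x),x^c)$ remain annihilated by an ideal of this form.
\item Encode a configuration of points and lines in a chain of vector bundles on a blow-up of the plane, and take global sections. By (2), we can enforce that deformations of the resulting flagged module come from deformations of the configuration.
\end{enumerate}
\end{strategy}

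\section{The case of semisimple layers}
\label{s:semisimple}

This section and the next both rest on one calculation in linear algebra, which we now set up. Fix $w\ge1$ and a multiple $L\ge8$ of $4$. Let $\phi$ be a diagonal endomorphism of $k^4$ with distinct eigenvalues, and let it act on $V=k^4\otimes k^w$. Write $V=V'\oplus V''$, where each of the two \emph{halves} $V'$, $V''$ is the sum of two eigenspaces.

An integer $d$ with $0<d<L$ is \emph{special} if it is divisible by $4$, and \emph{ordinary} otherwise. Suppose given vector spaces $K_d$ of dimension at most $2w$, with $K_d=0$ unless $d$ is special. Put $D_0=D_L=V'$, and $D_d=V\oplus K_d$ for $0<d<L$. Let $f\colon D_d\to D_{d+1}$ be zero on $K_d$ and the identity on $V$; for $d=0$ it is the inclusion and for $d=L-1$ the projection. Put $g=\phi f$. Then $D=\bigoplus_dD_d$ is a graded $k[f,g]$-module.

\begin{lem}
\label{L:linear}
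There are flags of subspaces in the $D_d$, with steps of dimension at most $w$, that have the following property. Suppose that $\xi_d,\eta_d\in\End D_d$ map each subspace of the flag into the next smaller one, and that
\begin{equation}
\label{e:cocycle}
f\eta_d-g\xi_d=\eta_{d+1}f-\xi_{d+1}g\qquad(0\le d<L).
\end{equation}
Then all $\xi_d$ and $\eta_d$ are zero. If each $K_d$ has dimension $0$ or $2w$, then all nonzero steps have dimension $w$.
\end{lem}

\begin{proof}
In each half we fix two transversal subspaces of the form $h\otimes k^w$, where $h$ is a line that is not $\phi$-stable. Let $H_d$ be the second of these if $d\equiv3\bmod4$, and the first otherwise. The half is then equal to $H_d\oplus\phi H_d$. In $D_0$ and $D_L$ we take the flag $0\subset H_d\subset V'$. For ordinary $d$ we choose one half $V_d^\circ$, so that $V_1^\circ=V''$, $V_{L-1}^\circ=V'$, and $V^\circ_d\ne V^\circ_{d+1}$ whenever $d$ and $d+1$ are ordinary. The flag in $D_d$ passes through $V_d^\circ$, and is refined by the subspaces $H_d$ in $V_d^\circ$ and in $V/V_d^\circ$.

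Let $d$ be special, and let $\pi\colon D_d\to V$ and $\iota\colon V\to D_d$ be the projection and the inclusion. Write $\dim K_d=\kappa_1+\kappa_2$ with $0\le\kappa_i\le w$. We choose a flag $0=F_0\subseteq\dots\subseteq F_6=D_d$ with steps $w,w,\kappa_1,\kappa_2,w,w$ such that:
\begin{itemize}
\item[(a)] $\pi F_2+\phi\pi F_2=V$;
\item[(b)] $\pi F_1+\phi\pi F_1$ and $\pi F_2$ are complements to each half;
\item[(c)] $F_3+V=D_d$ and $F_3\cap K_d=0$, and $F_3\cap V$ projects onto each eigenspace of $\phi$;
\item[(d)] (a) and (b) hold for the dual flag, with $\pi$, $\phi$ replaced by the transposes of $\iota$, $\phi$.
\end{itemize}
Each of these is a nonempty open condition on the flag variety; for (c), note that $\dim F_3=2w+\kappa_1$ and that in general $\dim(F_3\cap V)=2w-\kappa_2\ge w$. Since $k$ is infinite, such a flag exists.

We first consider the degrees that are not special. Fix a half, and let $\xi_d'$, $\eta_d'$ be the corresponding diagonal blocks. These kill $H_d$ and take values in $H_d$. If neither $d$ nor $d+1$ is special, then \eqref{e:cocycle} gives
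$$
\eta'_d-\phi\xi'_d=\eta'_{d+1}-\xi'_{d+1}\phi .
$$
The left side vanishes only if $\xi_d'=\eta_d'=0$, and the right side only if $\xi'_{d+1}=\eta'_{d+1}=0$. So to prove that all these blocks vanish, it suffices to treat $d\equiv2\bmod4$. Evaluating the equation for $d-1$ on $H_{d-1}=H_d$ gives $\xi'_d\phi H_d=0$, whence $\xi_d'=0$. The equation for $d$ then shows that $\eta'_d$ takes values in $H_d\cap H_{d+1}=0$.

Next let $d$ be special, and write $\xi=\xi_d$, $\eta=\eta_d$. Then \eqref{e:cocycle} reads
$$
\pi\eta-\phi\pi\xi=\alpha\pi,\qquad\eta\iota-\xi\iota\phi=\iota\beta,
$$
where $\alpha=\eta_{d+1}-\xi_{d+1}\phi$ and $\beta=\eta_{d-1}-\phi\xi_{d-1}$. By the previous paragraph, $\alpha$ kills $V^\circ_{d+1}$ and takes values in it; the same holds for $\beta$ and $V^\circ_{d-1}$. For $v\in F_2$ we have $\xi v,\eta v\in F_1$ and $\pi\eta v-\phi\pi\xi v\in V^\circ_{d+1}$, so $\xi v=\eta v=0$ by (b). Hence $\alpha\pi F_2=0$, and so $\alpha=0$ by (b) again. Now (a) shows that $\xi$ and $\eta$ kill $F_3$. Dually, (d) shows that $\beta=0$ and that $\xi$ and $\eta$ take values in $F_3$.

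It follows that $\phi\pi\xi\iota=\pi\eta\iota=\pi\xi\iota\phi$. So $\pi\xi\iota$ commutes with $\phi$ and kills $F_3\cap V$, and it is zero by (c). As $F_3+V=D_d$, we obtain $\pi\xi=0$ and then $\pi\eta=0$. Thus $\xi$ and $\eta$ take values in $F_3\cap K_d=0$.

Finally, for ordinary $d$ it remains to consider the blocks of $\xi_d$ and $\eta_d$ that map the other half to $V_d^\circ$. The corresponding blocks in degrees $d\pm1$ are zero or absent, by the above and by the choice of the $V^\circ_d$. So \eqref{e:cocycle} gives $\phi\xi_d=\eta_d=\xi_d\phi$. Since $\phi$ has disjoint spectra on the two halves, $\xi_d=\eta_d=0$.
\end{proof}

The flags in Lemma \ref{L:linear} refine the chain of submodules $D_{\ge d}=\bigoplus_{j\ge d}D_j$. In this way $D$ becomes a flagged $k[f,g]$-module whose layers are killed by $f$ and $g$.

\begin{cor}
\label{C:double}
Let $c\ge1$. Let $D'$ be the flagged vector space $k^c\otimes D$, with commuting operators $f$ and $g$ that differ from those of $k^c\otimes D$ only by terms raising the degree by at least two. Let $\hat D$ be a deformation of $D'$ whose layers are killed by $f$ and $g$. Then $f$ and $g$ map $\hat D_{\ge d}$ into $\hat D_{\ge d+1}$ for all $d$.
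\end{cor}

\begin{proof}
Lift a homogeneous basis adapted to the flag, and decompose $f=\xi+f_1+\cdots$ and $g=\eta+g_1+\cdots$ by degree. The part of $fg=gf$ of degree one is a linear system for $(\xi,\eta)$, with coefficients given by $f_1$ and $g_1$. On the special fibre, this system is \eqref{e:cocycle} tensored with $\End k^c$. By Lemma \ref{L:linear} it is injective there, so $\xi=\eta=0$.
\end{proof}

We now carry out the first step of the strategy.

\begin{lem}
\label{L:semisimple}
Let $M$ be a flagged module whose layers are killed by $\fm$. It can be enforced that the layers of $\hat M$ are killed by $x$ and $y$.
\end{lem}

\begin{proof}
We use induction on the largest dimension $\mu$ of a layer; for $\mu\le1$ there is nothing to prove. Let $w=\lceil\mu/2\rceil<\mu$, and let $m$ be the number of layers. Put $n=4m+1$ and $L=8m+4$. Form $D$ with $K_{4t}$ equal to the $t$th layer of $M$, and with $K_d=0$ for $d>4m$. Split the flag of $M$ linearly, so that $D$ is the direct sum of $M$ and the part coming from $V$. Let $x$, $y$ act as given on $M$, and as $f$, $g$ on the other summand. This gives a flagged module $D'$ as in Corollary \ref{C:double}, with $c=1$, whose layers have dimension at most $w$.

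By induction, we can enforce that the layers of a deformation $\hat D$ of $D'$ are killed by $x$ and $y$. Corollary \ref{C:double} then shows that the same holds for the quotients $\hat D_{\ge d}/\hat D_{\ge d+1}$. So we have a filtered homomorphism
$$
x^n\colon\hat D_{\ge1}/\hat D_{\ge n}\to\hat D_{\ge n+1}/\hat D_{\ge2n}.
$$
On the special fibre it is surjective in each degree, with kernel $M$. Hence its kernel, with the induced flag, is a deformation of $M$ whose layers are killed by $x$ and $y$.
\end{proof}

\begin{lem}
\label{L:steady}
For any flagged module $M$, it can be enforced that $\hat M$ is steady.
\end{lem}

\begin{proof}
We may assume that the flag is complete. Put $Q_j=R/\fm^j$ for $1\le j\le\dim M$, and consider
$$
\partial_j\colon\Hom_k(M,Q_j)^2\to\Hom_k(M,Q_j),\qquad(\alpha,\beta)\mapsto x\beta-\beta x+\alpha y-y\alpha .
$$
Under the trace pairing, the cokernel of $\partial_j$ is dual to $\Hom_R(Q_j,M)=\soc^jM$. So a deformation is steady provided each $\partial_j$ has constant rank on it.

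An element of $\ker\partial_j$ gives the off-diagonal blocks of $x$ and $y$ in an extension of $M$ by $Q_j$. Choose a basis of each $\ker\partial_j$, of size $n_j$, say. Together these bases define an extension $M'$ of $M$ by $Q=\bigoplus_jQ_j^{\,n_j}$. We flag $M'$ by the preimages of the members of $M$ and by the submodules $\soc^jQ$. By Lemma \ref{L:semisimple}, we can enforce that the layers of $\hat M'$ are killed by $x$ and $y$. Then $\hat M=\hat M'/\hat Q$ is a deformation of $M$.

The member of $\hat M'$ corresponding to $\soc^jQ$ is killed by $(x,y)^j$. By lifting the generator of each summand $Q_j$ to this member, we see that $\hat Q$ is the trivial deformation of $Q$. The off-diagonal blocks of $x$ and $y$ on $\hat M'$ therefore lift the chosen bases to the kernels of the maps $\partial_j$ for $\hat M$. So these maps have constant rank.
\end{proof}

\section{The case of curvilinear layers}
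\label{s:curvilinear}

A \emph{curvilinear ideal} is an ideal $\fa=(y-p(x),x^c)$ of $R$, where $c\ge1$ and $p\in xk[x]$ has degree less than $c$. A \emph{lift} of $\fa$ is an ideal $\hat\fa=(y-\hat p(x),x^c)$ of $A[x,y]$, where $\hat p\in xA[x]$ reduces to $p$.

A \emph{marking} of a flagged module consists of disjoint intervals of consecutive layers, called \emph{blocks}, a curvilinear ideal $\fa$ for each block, and a set of \emph{marked} layers in each block, all of which are killed by $\fa$. A deformation \emph{respects} the marking if it is steady and, for each block, a single lift of $\fa$ kills all the marked layers in that block.

\begin{thm}
\label{T:marked}
For any marking of a flagged module $M$, it can be enforced that $\hat M$ respects the marking.
\end{thm}

We prove this in three stages. Each time we apply Lemma \ref{L:core} with $n=\dim M$, and refine the flag of $M^+$ within its layers $K_t\oplus T_t$. In the first stage, one long line compares the marked layers of a block with one another.

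\begin{lem}
\label{L:cyclic}
Theorem \ref{T:marked} holds if each marked layer is isomorphic to $R/\fa$, where $\fa$ is the ideal of its block.
\end{lem}

\begin{proof}
We may assume that each block has a marked layer. Coarsen the flag so that each block becomes a single layer. Let $N$ be such a layer, with its own flag $N=N_0\supseteq\dots\supseteq N_m=0$ and ideal $\fa=(y-p,x^c)$; note that $c\le n$. Put $d_i=2n(i+1)$ and $L=d_m+3n$. To $N$ we add the line $T=R/(y-p,x^L)$, with generator $b$. We add nothing to the layers outside the blocks.

In $N\oplus T$ we insert the members
$$
P_i=N_i\oplus x^{d_i}T\ \supset\ P_i'=N_i\oplus x^{d_i+n}T\qquad(0\le i\le m).
$$
If $N_{i-1}/N_i$ is marked, we choose $e\in N_{i-1}$ generating it and also insert
$$
\Gamma_i=N_i+R\cdot(e,x^{d_{i-1}+n}b),
$$
which lies between $P'_{i-1}$ and $P_i$. By Lemma \ref{L:steady}, we can enforce that $\hat M^+$ is steady. Let $X$ be the resulting deformation of $N\oplus T$, and put $C=\core X$. By Lemma \ref{L:core}, it suffices to find a flag in $C$ that deforms the flag of $N$, and a lift of $\fa$ that kills its marked layers.

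The submodule $x^nX$ has special fibre $x^nT$, so it is cyclic over $A[x]$. Hence $y$ acts on it as a polynomial $\hat p(x)$, which defines a lift $\hat\fa$ of $\fa$. Both $\hat P_0$ and $X/\hat P'_m$ have rank at most $L-n$, so they are killed by $x^{L-n}$. By Lemma \ref{L:core}(iii), we may therefore regard all the inserted members as submodules of
$$
\ker x^{L-n}/x^{L-n}X=C\oplus U,\qquad\text{where }U=x^nX/x^{L-n}X .
$$

Over the fraction field of $A$, the submodules of $U$ are totally ordered. We have
$$
\rk(\hat P_i\cap U)\ge\rk\hat P_i-n=\rk\hat P_i',
$$
and $\hat P_i$ is saturated. So the projection of $\hat P_i'$ to $U$ lies in $\hat P_i$. Thus the projection of $\hat P'_i$ to $C$ lies in $C_i:=\hat P_i\cap C$. Now $C_i$ is saturated in $C$. Its special fibre is contained in $P_i\cap N=N_i$, and contains the projection $N_i$ of $P_i'$. Hence the $C_i$ deform the flag of $N$, and $C_i$ is equal to the projection of $\hat P_i'$.

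Suppose that $N_{i-1}/N_i$ is marked. On the special fibre of $C\oplus U$, the member $\Gamma_i$ projects onto $N_{i-1}$ and meets $N$ in $N_i$. Since $\hat P_i\subseteq\hat\Gamma_i\subseteq\hat P'_{i-1}$, it follows that $\hat\Gamma_i$ projects onto $C_{i-1}$ and meets $C$ in $C_i$. As $y-\hat p$ kills $U$, we obtain
$$
(y-\hat p)C_{i-1}=(y-\hat p)\hat\Gamma_i\subseteq\hat\Gamma_i\cap C=C_i .
$$
Finally, $C_{i-1}/C_i$ is free of rank $c$ and $x$ is nilpotent on it, so it is killed by $x^c$.
\end{proof}

The second stage uses Corollary \ref{C:double} to double the number of generators.

\begin{lem}
\label{L:free}
Theorem \ref{T:marked} holds if each marked layer is free over $R/\fa$ of rank a power of $2$, where $\fa$ is the ideal of its block.
\end{lem}

\begin{proof}
We use induction on the largest such rank, starting from Lemma \ref{L:cyclic}. Let it be $2w$, and let $K\cong(R/\fa)^{2w}$ be a marked layer, with $\fa=(y-p,x^c)$. Put $L=8n$ and $d=4n$. Form $D$ with $K_d=k^{2w}$ and all other $K_j$ zero.

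Setting $f=x^c$ and $g=y-p$ makes $R$ a free $k[f,g]$-module of rank $c$. Then $R\otimes_{k[f,g]}D=K\oplus T$, where $T$ is a direct sum of lines of lengths $c(L\pm1)$. The flag of $D$ induces a flag in $K\oplus T$ with layers $(R/\fa)^w$. We mark all of these and include them in the block of $K$. We do this for each marked layer of rank $2w$, and leave all other layers and marks as they are. By induction, we can enforce that $\hat M^+$ respects the new marking.

Let $X$ be the resulting deformation of $K\oplus T$, and let $\hat\fa=(y-\hat p,x^c)$ be the lift for its block. With the operators $f$ and $y-\hat p$, the flagged module $X$ is a deformation of $k^c\otimes D$. So Corollary \ref{C:double} gives $\hat\fa X_{\ge j}\subseteq X_{\ge j+1}$ for all $j$. The map $f^n\colon X/X_{\ge d}\to X/X_{\ge d+n}$ is injective on the special fibre, and the map $f^n\colon X_{\ge d+1-n}\to X_{\ge d+1}$ is surjective there. Therefore $\ker x^n\subseteq X_{\ge d}$ and
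$$
\hat\fa\ker x^n\subseteq X_{\ge d+1}\subseteq x^nX .
$$
Thus $\hat\fa$ kills $\core X$, and Lemma \ref{L:core}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:marked}]
Let $K$ be a marked layer, with ideal $\fa=(y-p,x^c)$, and put $f=x^c$ and $L=n+cn$. Choose generators $e_1,\dots,e_h$ of $K$, where $h$ is a power of $2$. Let
$$
T=\bigl(R/(y-p,x^L)\bigr)^h\oplus\bigl(R/(y-p-f,x^L)\bigr)^h,
$$
with generators $b_1,\dots,b_h$ and $b_1',\dots,b_h'$ for the two summands. Let $\Gamma\subseteq K\oplus T$ be generated by the elements $u_i=(e_i,x^nb_i)$ and $u_i'=(e_i,x^nb_i')$, so that $\Gamma\cong x^nT$. We insert the members
$$
\Gamma\supset f\Gamma\supset\dots\supset f^n\Gamma=0 .
$$
The layers between these are isomorphic to $(R/\fa)^{2h}$; we mark them in place of $K$, in the same block. After doing this for each marked layer, we can enforce that $\hat M^+$ respects the new marking, by Lemma \ref{L:free}.

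Let $X$ be the resulting deformation of $K\oplus T$, and let $\hat\fa=(y-\hat p,f)$ be the lift for its block. Then $x^{L-n}\hat\Gamma=f^n\hat\Gamma=0$. By Lemma \ref{L:core}(iii), there is thus a homomorphism
$$
\rho\colon\hat\Gamma\to(\ker x^n+x^nX)/x^nX=\core X,
$$
whose special fibre is the projection $\Gamma\to K$.

The formula $(u,v)\mapsto(y-\hat p)u-fv$ maps $\hat\Gamma^2$ onto the member corresponding to $f\Gamma$. So the kernel $Z$ of this map commutes with passage to the special fibre. The special fibre of $Z$ contains $(u_i,0)$ and $(u_i',u_i')$, and hence $\rho\times\rho$ maps $Z$ onto $(\core X)^2$. Consequently $(y-\hat p)u=fv$ for all $u,v\in\core X$, which means that $\hat\fa$ kills $\core X$. We conclude by Lemma \ref{L:core}(ii).
\end{proof}

\section{The case of large rank}
\label{s:large}

We deduce the results in the introduction from the following theorem, whose proof occupies the next three subsections.

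\begin{thm}
\label{T:config}
Consider points $u_1,\dots,u_r$ and lines $\lambda_1,\dots,\lambda_s$ in the projective plane over $k$. There is a completely flagged module $M^\sharp$ with the following property. Whenever $M^\sharp$ has a deformation over $A$, there are points $\hat u_i$ and lines $\hat\lambda_j$ in the projective plane over $A$, whose special fibres form a configuration projectively equivalent to the given one, and such that $\hat u_i$ lies on $\hat\lambda_j$ whenever $u_i$ lies on $\lambda_j$.
\end{thm}

We view the $u_i$ as vectors in $W=k^3$ and the $\lambda_j$ as linear forms on $W$.

\subsection{A chain of vector bundles}

Let $S$ be the localization of $R$ at $\fm$, and choose distinct $a_1,\dots,a_r\in k$. Let $\CA$ be the set consisting of $\fm$ and the ideals $\fa_{i,c}=(y-a_ix,x^c)$ for $c=2,3$. For a curvilinear ideal $\fa=(y-p,x^c)$, we write $v_\fa$ for the monomial valuation with $v_\fa(x)=1$ and $v_\fa(y-p)=c$.

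Define $Y\to\Spec S$ by blowing up the closed point, and then twice more blowing up the $r$ points where the strict transforms of the lines $y=a_ix$ meet the exceptional locus. There is one exceptional curve $E_\fa$ for each $\fa\in\CA$, with valuation $v_\fa$. We write $E$, $E_i$, $E_i'$ for the curves belonging to $\fm$, $\fa_{i,2}$, $\fa_{i,3}$. Their self-intersections are $-r-1$, $-2$, $-1$. The curve $E_i$ meets $E$ and $E_i'$, and no other two of these curves meet.

We have $\fa\CO_Y=\CO_Y(-Z_\fa)$ for an exceptional divisor $Z_\fa$. One checks that $Z_\fa\cdot E_{\fa'}=-\delta_{\fa,\fa'}$, and by adjunction that $\chi(\CO_{Z_\fa})$ is the colength $c$ of $\fa$. Put $\fc=\prod_{\fa\in\CA}\fa$. The line bundle $\CL=\fc\CO_Y$ is ample.

Let $C_i\subset Y$ be the strict transform of $y=a_ix+x^2$. It meets $E_i$ transversally in one point and misses the other exceptional curves. Define
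$$
\CE_0=\ker\Bigl(W\otimes\CO_Y\to\bigoplus_i(W/ku_i)\otimes\CO_{C_i}\Bigr).
$$
This is a vector bundle with $\CE_0|_E=W\otimes\CO_E$ and $\CE_0|_{E_i}\cong\CO\oplus\CO(-1)^2$. The space $H^0(E_i,\CE_0)$ is spanned by $u_i$.

Put $\Omega_j=\{i\mid\lambda_j(u_i)=0\}$ and $D_j=E+\sum_{i\in\Omega_j}E_i$. The form $\lambda_j$ maps $\CE_0|_{D_j}$ onto the line bundle $\CO_Y(-\sum_{i\in\Omega_j}C_i)|_{D_j}$, which has degree $0$ on $E$ and degree $-1$ on each $E_i$ with $i\in\Omega_j$. For $1\le j\le s$ we put $\CE_{2j}=\CE_{2j-2}(-D_j)$, and let $\CE_{2j-1}$ be the kernel of the map from $\CE_{2j-2}$ onto the corresponding twist of this line bundle. This gives a chain of vector bundles
$$
\CE_0\supset\CE_1\supset\dots\supset\CE_{2s},
$$
all of which agree at the generic point of each $E_i'$. The next lemma is what allows the chain to test one line after another against the same points.

\begin{lem}
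\label{L:rigid}
We have $H^0(D_j,\CE_0^\vee\otimes\CE_0\otimes\CO_Y(D_j))=0$.
\end{lem}

\begin{proof}
A section vanishes on $E$, because $\CE_0|_E$ is trivial and $D_j\cdot E=|\Omega_j|-r-1<0$. For $i\in\Omega_j$ we have $D_j\cdot E_i=-1$, so on $E_i$ the bundle is a sum of line bundles of degree at most $0$. The section vanishes at $E\cap E_i$, and hence on $E_i$.
\end{proof}

\subsection{A flagged module}

Put $\CV_t=\CE_t\otimes\CL^{N+t}$ and $J_t=H^0(Y,\CV_t)$, for a large integer $N$. These bundles agree away from the exceptional locus. So the $J_t$ have a common reflexive hull, which we identify with $S^3$, and they have finite colength in it. For large $N$ we have $J_0\subseteq\fm S^3$.

Consider the finitely many bundles $\CV=\CV_t(-Z)$, where $Z$ is a sum of distinct $Z_\fa$. By Serre's theorems we may take $N$ so large that each $\CV$ is globally generated, has positive degree on each $E_\fa$, and satisfies $H^1(\CV)=H^1(\CV(\pm Z_\fa))=0$ for all $\fa\in\CA$. The Koszul sequence $0\to\CV(Z_\fa)\to\CV^2\to\CV(-Z_\fa)\to0$ then gives
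\begin{equation}
\label{e:koszul}
\fa H^0(\CV)=H^0(\CV(-Z_\fa)).
\end{equation}
In particular, $J_{t+1}\subseteq\fc J_t$.

Let $M=S^3/\fc J_{2s}$, with the flag coming from
$$
S^3\supset J_0\supset\dots\supset\fc J_0\supset J_1\supset\dots\supset\fc J_1\supset\dots\supset J_{2s}\supset\dots\supset\fc J_{2s}.
$$
Here we pass from $J_t$ to $\fc J_t$ by multiplying by the ideals in $\CA$, one at a time. Each layer $J/\fa J$ arising in this way is marked, and forms a block by itself with ideal $\fa$. We let $M^\sharp$ be the completely flagged module provided by Theorem \ref{T:marked}.

For a submodule $J$ of finite colength in $S^3$, let $I(J)$ be the ideal generated by the determinants of triples of elements of $J$. This is the Fitting ideal of $S^3/J$, so it commutes with base change. Note that $I(\fa J)=\fa^3I(J)$.

\begin{lem}
\label{L:colength}
Let $J\subseteq S^3$ have finite colength, and let $\fa=(y-p,x^c)$ be a curvilinear ideal. Then
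$$
\dim J/\fa J\le3c+v_\fa(I(J)).
$$
Equality holds for each marked layer $J/\fa J$ of $M$.
\end{lem}

\begin{proof}
Put $Q=S^3/J$. The Koszul complex of $Q$ for the two generators of $\fa$ has Euler characteristic zero. So the long exact sequence of $\mathrm{Tor}$ gives $\dim J/\fa J=3c+\dim\Hom_S(S/\fa,Q)$. For $\ell=y-p-\tau x^c$ we have
$$
\dim\Hom_S(S/\fa,Q)\le\dim\ker(\ell|Q)=\dim Q/\ell Q .
$$
The last number is the order of $I(J)$ in the discrete valuation ring $S/\ell$, which is $v_\fa(I(J))$ for general $\tau\in k$.

For a marked layer we have $J=H^0(\CV)$, with $\CV$ as above. As $J$ generates $\CV$, we have $I(J)\CO_Y=\det\CV=\CO_Y(-\Delta)$ for an exceptional divisor $\Delta$. By \eqref{e:koszul}, the vanishing of cohomology and the Riemann--Roch theorem,
$$
\dim J/\fa J=\chi(\CV|_{Z_\fa})=3c-\Delta\cdot Z_\fa .
$$
Here $-\Delta\cdot Z_\fa$ is the coefficient of $E_\fa$ in $\Delta$, which is $v_\fa(I(J))$.
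\end{proof}

\subsection{Proof of Theorem \ref{T:config}}

A deformation of $M^\sharp$ gives a deformation $\hat M$ that respects the marking. Let $\hat S$ be the local ring of the affine plane over $A$ at the origin of the closed fibre. Choose three generators of $\hat M$, and so present it as a quotient of $\hat S^3$. Minimal presentations of $M$ are unique up to an automorphism of $S^3$. So the flag gives submodules $\hat J\subseteq\hat S^3$ whose special fibres we may identify with the submodules $J$ above. For each marked layer $J/\fa J$ we have a lift $\hat\fa$, and by Nakayama's lemma the member following $\hat J$ is $\hat\fa\hat J$. For the moment these lifts may depend on the layer.

We define $v_{\hat\fa}$ over the fraction field of $A$. If an ideal $\hat I\subseteq\hat S$ generates $I\ne0$ on the special fibre, then $v_{\hat\fa}(\hat I)\le v_\fa(I)$. We say that $\hat\fa$ is \emph{tight} for $\hat I$ if equality holds, and make two observations. First, if $\hat\fa$ is tight for a product of ideals, then it is tight for each factor. Second, a lift $(y-\hat p,x^c)$ of $\fa_{i,c}$ is tight for a lift $(y-\hat q,x^{c'})$ of $\fa_{i,c'}$ only if $\hat p\equiv\hat q\bmod x^{\min(c,c')}$.

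We first show that each $\hat J_t$ comes from a vector bundle. For a marked layer, $\hat J/\hat\fa\hat J$ has rank $\dim J/\fa J$. Applying Lemma \ref{L:colength} over $k$ and over the fraction field of $A$, we see that $\hat\fa$ is tight for $I(\hat J)$. If the layer lies between $J_t$ and $\fc J_t$, then $I(\hat J)$ is the product of $I(\hat J_t)$ and the cubes of the lifts used earlier in this stretch. So all lifts in the stretch are tight for $I(\hat J_t)$, and the lifts of $\fa_{i,2}$ and $\fa_{i,3}$ agree modulo $x^2$. We can therefore use these lifts to repeat the construction of $Y$ over $A$. This gives a regular scheme $\hat Y_t$, proper over $\hat S$, with special fibre $Y$.

Write $I(J_t)\CO_Y=\CO_Y(-\Delta_t)$, and let $\hat\Delta_t$ be the divisor on $\hat Y_t$ with the same coefficients. By tightness, $I(\hat J_t)\CO_{\hat Y_t}\subseteq\CO_{\hat Y_t}(-\hat\Delta_t)$. This is an equality on the special fibre, which contains all closed points, so
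\begin{equation}
\label{e:invertible}
I(\hat J_t)\CO_{\hat Y_t}=\CO_{\hat Y_t}(-\hat\Delta_t)=\prod_{\fa\in\CA}\hat\fa^{\,e_\fa}\CO_{\hat Y_t},
\qquad\text{where }e_\fa=\deg\CV_t|_{E_\fa}>0 .
\end{equation}
Thus locally a single determinant of three elements of $\hat J_t$ generates this ideal. By Cramer's rule, these elements form a local basis of the subsheaf $\hat\CV_t\subseteq\CO^3_{\hat Y_t}$ generated by $\hat J_t$. So $\hat\CV_t$ is a vector bundle with special fibre $\CV_t$.

Next we show that $\hat Y_t$ does not depend on $t$. Let $\hat\fc$ be the product of the lifts in the $t$th stretch, and let $\hat\fa$ be the lift of $\fa_{i,3}$ among them. It is tight for $I(\hat\fc\hat J_t)=\hat\fc^3I(\hat J_t)$. We have $\hat J_{t+1}\subseteq\hat\fc\hat J_t$. Moreover, $v_{\fa_{i,3}}$ takes the same value on $I(J_{t+1})$ and $I(\fc J_t)$, because $\CE_t$ and $\CE_{t+1}$ agree at the generic point of $E_i'$. Hence $\hat\fa$ is tight for $I(\hat J_{t+1})$. By \eqref{e:invertible} for $t+1$, it is tight for the lift of $\fa_{i,3}$ in the next stretch, so the two lifts coincide. We may now write $\hat Y$ for $\hat Y_t$, and $\hat\CL=\hat\fc\CO_{\hat Y}$. The bundles $\hat\CE_t=\hat\CV_t\otimes\hat\CL^{-N-t}$ form a chain whose special fibre is $\CE_0\supset\dots\supset\CE_{2s}$.

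We claim that $\hat\CE_{2j}=\hat\CE_{2j-2}(-\hat D_j)$. The map $\hat\CE_{2j}\to\hat\CE_{2j-2}|_{\hat D_j}$ is a section of a vector bundle on the projective $A$-curve $\hat D_j$. The special fibre of this bundle has no nonzero sections, by Lemma \ref{L:rigid}. So the map is zero, and $\hat\CE_{2j}\subseteq\hat\CE_{2j-2}(-\hat D_j)$. Equality holds, since it holds on the special fibre.

It follows that $\hat\CE_{2j-2}/\hat\CE_{2j-1}$ is a sheaf on $\hat D_j$. It is flat over $A$ and its special fibre is a line bundle, so it is a line bundle. After untwisting, we obtain a line bundle quotient of $\hat\CE_0|_{\hat D_j}$, which has degree $0$ on $\hat E$ and degree $-1$ on each $\hat E_i$ with $i\in\Omega_j$.

Finally, $H^1(E,\CE_0)$ and $H^1(E_i,\CE_0)$ vanish. Hence $\hat W=H^0(\hat E,\hat\CE_0)$ is free of rank three and trivializes $\hat\CE_0|_{\hat E}$, while $H^0(\hat E_i,\hat\CE_0)$ is free of rank one. Evaluating a generator of the latter along $\hat E\cap\hat E_i$ gives a vector $\hat u_i\in\hat W$. Restricting the $j$th line bundle quotient to $\hat E$ gives a linear form $\hat\lambda_j$ on $\hat W$. These reduce to $u_i$ and $\lambda_j$, up to scalars. For $i\in\Omega_j$, the quotient has no nonzero sections on $\hat E_i$, so $\hat\lambda_j(\hat u_i)=0$. This proves Theorem \ref{T:config}.

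\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $k$ be an algebraic closure of $\KK$, and let $\Lambda\subseteq\KK$ be a finitely generated ring with fraction field $\KK$. By adjoining the intermediate sums and products in a finite presentation, we find generators $t_0=0,t_1=1,t_2,\dots,t_m$ of $\Lambda$ for which all further defining relations have the form $t_at_b+t_c=t_d$.

In the projective plane over $k$, with affine coordinates $(\xi,\eta)$, take the points $(t_a,t_b)$, the points at infinity of slope $t_a$, and the vertical point at infinity. Take the lines $\xi=t_a$ and $\eta=t_a\xi+t_c$, and the line at infinity. Let $M^\sharp$ be given by Theorem \ref{T:config}, and let $n=\dim M^\sharp$. Then $M^\sharp$ defines a $k$-point of $\CC(\fu_n)$. Let $z$ be its image, and let $Z$ be an irreducible component containing $z$, with function field $\kappa(Z)$.

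If $\CO_{Z,z}$ is a field, let $A=\CO_{Z,z}$. Otherwise let $A$ be a discrete valuation ring of $\kappa(Z)$ dominating $\CO_{Z,z}$, see \cite[II, 7.1.7]{EGA}. Embed $k$ and the residue field of $A$ in a common extension of the residue field of $z$. The tautological pair of matrices over $A$ is then a deformation of $M^\sharp$. So the configuration lifts to $A$, with all its incidences.

After a projective transformation over $A$, the lifts of $(0,0)$, $(1,1)$ and the horizontal and vertical points at infinity are in standard position. The lift of the line at infinity is then the line at infinity. The lifts of the lines $\xi=t_a$ and $\eta=t_b$ have the form $\xi=\alpha_a$ and $\eta=\beta_b$, so the lift of $(t_a,t_b)$ is $(\alpha_a,\beta_b)$. Let $\sigma_a$ be the slope of the lift of the point at infinity of slope $t_a$. Then the lift of $\eta=t_a\xi+t_c$ is $\eta=\sigma_a\xi+\beta_c$. Hence
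$$
t_at_b+t_c=t_d\quad\text{implies}\quad\sigma_a\alpha_b+\beta_c=\beta_d .
$$
The relations $t_at_1+t_0=t_a$ and $t_1t_b+t_0=t_b$ give $\sigma_a=\alpha_a=\beta_a$ for all $a$. So $t_a\mapsto\beta_a$ defines a ring homomorphism $\Lambda\to A$ that lifts the inclusion of $\Lambda$ in $k$. It sends nonzero elements to units, and thus embeds $\KK$ in $A\subseteq\kappa(Z)$.

Now let $l=\max(n,9)$, and suppose that $G$ has a simple factor of rank at least $l$. Its Dynkin diagram contains a subdiagram of type $A_{n-1}$. Projection onto the corresponding root spaces is a split surjection of Lie algebras $\fu\to\fu_n$. So $\CC(\fu)\to\CC(\fu_n)$ is surjective. Some component of $\CC(\fu)$ therefore dominates $Z$, and its function field contains $\KK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
For (i), choose a model $X_0$ of $X$ over a finite extension $k_0$ of the prime field, and apply Theorem \ref{T:main} with $\KK=k_0(X_0)$. We obtain a component over the prime field that is birational to a $k_0$-variety dominating $X_0$. Extending scalars from $k_0$ to the algebraic closure gives a component dominating $X$. If $X$ is an elliptic curve, this component is not unirational.

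For (ii), let $1\ne\sigma\in\Gal(\Qbar/\Q)$, and take for $\KK$ a finite Galois extension of $\Q$ on which $\sigma$ is nontrivial. The geometric components of the resulting component map equivariantly to the set of embeddings of $\KK$ in $\Qbar$. As $\sigma$ fixes no such embedding, it fixes none of these components.

For (iii), take $\KK=\F_p$. An $\overline{\F}_p$-point that lies on the resulting component and on no other component has no lift to a local domain of characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hilb}]
Let $M^\sharp$ and $n$ be as in the proof of Theorem \ref{T:main}, and choose a surjection $R^{h+1}\to M^\sharp$. Its kernel contains $\fm^nR^{h+1}$. The ideal $J=(x^n,y^n)^h$ has $h+1$ monomial generators, and the relations between these lie in $\fm^nR^{h+1}$. Hence $M^\sharp\cong J/I$ for an $\fm$-primary ideal $I$.

Extend the flag of $J/I$ to a complete flag of $R/I$. This defines a $k$-point of $\CH_{n'}$, where $n'=\dim R/I$. Any deformation of this flagged module contains a deformation of $M^\sharp$ as a member. So the argument in the proof of Theorem \ref{T:main} applies to any component through this point. Finally, the truncation maps $\CH_{j+1}\to\CH_j$ are surjective, and the proof of Corollary \ref{C:main} applies unchanged.
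\end{proof}

\begin{rem}
The ranks produced by our construction are very large, and we do not know the smallest rank in which any of the phenomena in Corollary \ref{C:main} occurs. We also do not determine the birational types of the components that we obtain. Nilpotency of $x$ and $y$ is used throughout, so the proof does not cover the commuting variety of the Borel subalgebra itself, or flag Hilbert schemes in which the support is allowed to vary.
\end{rem}

\end{document}
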